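# Detecting Weyl points and Chern numbers at the quantum speed limit with cold atoms in a two-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a time-optimal scheme to detect the Weyl points and the momentum-dependent Chern number of a Weyl semimetal simulated in a two-dimensional optical lattice with an artificial dimension. It is shown that the charge pumped by an arbitrary on-site Raman pulse is exactly a winding integral weighted by a two-level transition probability. For a tangent sweep of duration $T$, the pumped charge agrees with the Chern number to within $\mathrm{sech}^2(\delta T)$ on every momentum slice whose half-gap is at least $\delta$. The same pulse images the Weyl points with a width proportional to $1/T$, compared with $1/\sqrt T$ for Bloch-Zener oscillations. Furthermore, we prove a matching speed limit for noninteracting atoms, allowing arbitrary controls within the slices. The shortest pump that works to within $\delta$ of a Weyl point, with excitation probability at most $\varepsilon$, lasts $\operatorname{arccosh}(\varepsilon^{-1/2})/\delta$ as $\delta\to0$.

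## I. INTRODUCTION

A Weyl semimetal (WSM) has isolated band crossings that act as monopoles of Berry curvature [1,2]. A two-dimensional (2D) slice of its Brillouin zone carries a Chern number, which jumps when the slice passes through a Weyl point. This jump is the bulk signature of the phase. It is also hard to observe sharply, because the gap of the slice closes exactly where the jump occurs.

Cold atoms give direct access to such slices. Zhang, Zhu and Wang [3] showed that a 2D spin-orbit-coupled lattice with a cyclic parameter $\theta$ simulates a WSM. They proposed to locate the nodes by Bloch-Zener oscillations [4] and to read the Chern number from adiabatic pumping [5,6], and they noted that the readout deteriorates near the transition. Weyl bands have since been realized in a three-dimensional Raman lattice, where the nodes were located by quench dynamics [7,8]. Simulations with two drive phases have also been proposed [9].

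Pumping at finite speed has developed in parallel. Finite speed spoils quantization [10], which can be restored for a given band structure by special cycles [11], counterdiabatic terms [12,13] or discrete jumps [14]. Time-optimal cycles are known for a prescribed Bloch momentum [15]. Every pump also obeys $T\ge|C|/v_{\max}$, where $C$ is its Chern number and $v_{\max}$ the largest lattice velocity [16], but this bound does not involve the gap. Without any drive, the mean chiral displacement measures a winding number with an error that decays as $T^{-1/2}$ [17,18]. A WSM poses a different problem: one drive must serve a continuum of slices, on both sides of a gap closing. To our knowledge, the shortest time in which this can be done has not been determined.

In this paper, we determine this time and give a protocol that attains it in the model of Ref. [3]. We first derive an exact pumping formula valid at any speed. We then show that a tangent sweep of the Raman coupling gives the Chern number of all slices with half-gap at least $\delta$, to accuracy $\varepsilon$, in the time

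$$T=\frac{\operatorname{arccosh}(\varepsilon^{-1/2})}{\delta}.\tag{1}$$

Finally, we prove that Eq. (1) is optimal as $\delta\to0$, including its constant, when $\varepsilon$ bounds the excitation probability. If only the pumped charge has to be accurate, it is optimal to leading order in $\ln(1/\varepsilon)$.

Two ingredients are classical. The two-level solution is that of Allen, Eberly and Hioe [19,20]. Its profile is the continuous form of the Dolph-Chebyshev profile, whose extremal property [21,22] underlies optimal fixed-point quantum search [23]. What we add is the exact link to transport, and a topological argument that turns this extremal property into a bound on general pumps.

Section II sets up the model. Section III derives the pumping formula, and Sec. IV applies it to the detection of the Weyl points and the Chern number. The speed limit is proved in Sec. V, and Sec. VI concludes.

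## II. MODEL

We consider noninteracting spin-1/2 fermions on a square lattice in the $xz$ plane, with $\hbar$ and the lattice spacing set to one. Writing $k\equiv k_x$, the Bloch Hamiltonian of Ref. [3] is

$$H=\vec d\cdot\vec\sigma=\Gamma_x\sigma_x+2t_s\sin k\,\sigma_y+(\Gamma_z-2t_0\cos k-2t_0\cos k_z)\sigma_z .\tag{2}$$

Here $t_0,t_s>0$ are hopping amplitudes, and $\Gamma_x$ and $\Gamma_z$ are on-site Raman and Zeeman fields. The artificial dimension enters through $\Gamma_x=2t_s\sin\theta$ and $\Gamma_z=m_z-2t_0\cos\theta$.

Unless stated otherwise, we take $2t_0<m_z<6t_0$. There is then one pair of Weyl points, at $(k,\theta,k_z)=(0,0,\pm k_c)$ with $\cos k_c=(m_z-4t_0)/2t_0$. A slice depends on $k_z$ only through

$$\mu=m_z-4t_0-2t_0\cos k_z .\tag{3}$$

Near the nodes $\mu\simeq v_z(|k_z|-k_c)$, where $v_z=2t_0\sin k_c$.

Our protocol holds $\Gamma_z$ at its $\theta=0$ value and sets $\Gamma_x=u(t)$. In the eigenbasis $|\pm\rangle$ of $\sigma_x$,

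$$H=\begin{pmatrix}u(t)&D^\dagger\\ D&-u(t)\end{pmatrix},\qquad D=\mu+2t_0(1-\cos k)-2it_s\sin k\equiv Ee^{i\varphi}.\tag{4}$$

All atoms start in $|+\rangle$, so no ground state of the WSM has to be prepared.

The curve $D(k)$ is a counterclockwise ellipse. Its winding number, defined as $W(\mu)=-\oint d\varphi/2\pi$, is $-1$ for $-4t_0<\mu<0$ and zero outside this interval.

We orient the Chern number so that it is the charge pumped by increasing $\theta$, namely $C=(4\pi)^{-1}\int\hat d\cdot(\partial_\theta\hat d\times\partial_k\hat d)\,d\theta\,dk$. To evaluate it, we count the points where $\hat d$ points along $-z$. The candidates $(k,\theta)=(0,0),(\pi,0),(0,\pi),(\pi,\pi)$ have $d_z=\mu,\ \mu+4t_0,\ \mu+4t_0,\ \mu+8t_0$ and orientations $-,+,+,-$. Therefore

$$C=W(\mu)-W(\mu+4t_0).\tag{5}$$

For a single pair of nodes the second term vanishes. Then $C=W$ equals $-1$ for $\mu<0$ and $0$ for $\mu>0$.

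We call $\Delta=\min_kE$ the half-gap of the slice. With $s=1-\cos k\in[0,2]$,

$$E^2-\mu^2=4s\left[t_0\mu+2t_s^2+(t_0^2-t_s^2)s\right].$$

The bracket is linear in $s$, and it is nonnegative at both ends when $\mu\ge-2\min(t_0,t_s^2/t_0)$. We fix

$$w=\min\{t_0,\ t_s^2/t_0,\ m_z-2t_0,\ 6t_0-m_z\}.$$

Every $|\mu|\le w$ then occurs in the Brillouin zone, and the corresponding slice has $\Delta=|\mu|$.

## III. TOPOLOGICAL PROPERTIES AT FINITE SPEED

In this section, we calculate the pumped charge for an arbitrary pulse $u(t)$. To include disorder later, we let $D(k)$ be any smooth periodic $N\times N$ matrix.

Let the columns of the $2N\times N$ matrix $\Psi(k,t)$ be the evolved $|+\rangle$ states. The pumped charge is the time-integrated current. The Schrödinger equation gives $\partial_t(\Psi^\dagger i\partial_k\Psi)=\Psi^\dagger(\partial_kH)\Psi$, and the initial state does not depend on $k$. Hence

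$$Q\equiv\oint\frac{dk}{2\pi}\int dt\ \mathrm{tr}\,\Psi^\dagger(\partial_kH)\Psi=\oint\frac{dk}{2\pi}\ \mathrm{tr}\,\Psi^\dagger i\partial_k\Psi\Big|_{\rm final}.\tag{6}$$

For $N=1$ this is the shift of the hybrid Wannier center at the given $k_z$.

Now let $f(t,y)$ and $g(t,y)$ solve

$$i\dot f=uf+yg,\qquad i\dot g=f-ug,\tag{7}$$

with initial values $f=1$ and $g=0$. Both are entire functions of $y$. Substitution into Eq. (4) shows that

$$\Psi=\begin{pmatrix}f(Y)\\ D\,g(Y)\end{pmatrix},\qquad Y=D^\dagger D .\tag{8}$$

For $y=E^2$, the pair $(f,Eg)$ is the state of a two-level system with detuning $u(t)$ and constant coupling $E$. Its final transition probability is

$$P(E)=E^2|g(E^2)|^2=1-|f(E^2)|^2 .$$

Inserting Eq. (8) into Eq. (6) gives three terms:

$$\mathrm{tr}\,\Psi^\dagger\partial_k\Psi=\mathrm{tr}\left[f^\dagger\partial_kf\right]+\mathrm{tr}\left[g^\dagger Y\partial_kg\right]+\mathrm{tr}\left[gg^\dagger D^\dagger\partial_kD\right].$$

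By cyclicity of the trace, the first two have the form $\mathrm{tr}[F'(Y)\partial_kY]=\partial_k\mathrm{tr}F(Y)$ for an entire function $F$. They integrate to zero over the zone. These terms contain all the dynamical phases, which therefore drop out. For invertible $D$, the third term gives

$$Q=\frac{i}{2\pi}\oint dk\ \mathrm{tr}\left[P\big(\sqrt{D^\dagger D}\big)\,D^{-1}\partial_kD\right].\tag{9}$$

For $N=1$, the part containing $\partial_k\ln E$ is again a total derivative, and

$$Q=-\frac1{2\pi}\oint P(E)\,d\varphi .\tag{10}$$

Equations (9) and (10) hold for every pulse and every speed.

Special cases are known. For $u=0$ one has $P=\sin^2(ET)$, which gives the expression behind the mean chiral displacement [17,18]. Landau-Zener weights of this type appear in Refs. [24,25]. That a complete transfer between sublattices displaces a particle by a winding number was found for lossy walks in Ref. [26].

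For the ellipse (4), $\oint|d\varphi|\le2\pi$. If the origin is inside, $\varphi$ is monotonic. If it is outside, the ellipse subtends an angle below $\pi$, which is swept once in each direction. Thus

$$|Q-W|\le\max_k\,[1-P(E(k))].\tag{11}$$

The transport problem has been reduced to inverting a two-level system over a range of couplings.

This reduction survives two kinds of perturbation. A spin-independent dispersion multiplies $\Psi$ by a phase that is periodic in $k$, so it leaves $Q$ unchanged. The Weyl cones may therefore be tilted arbitrarily.

Site-dependent $\Gamma_z$, $t_0$ and $t_s$ preserve the form (4), with $D(k)$ acting on a supercell of $N$ sites. Suppose that its singular values are at least $\delta$ and that $\|\partial_kD\|\le v$. With $W=(i/2\pi)\oint d\ln\det D$, Eq. (9) gives

$$\frac{|Q-W|}{N}\le\frac v\delta\,\sup_{E\ge\delta}\,[1-P(E)].\tag{12}$$

This bound on the error per atom is independent of the supercell size.

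## IV. EXPERIMENTAL DETECTION OF THE WSM PHASE

We now choose the pulse

$$u(t)=\delta\tan(\pi t/T),\qquad|t|<T/2 .\tag{13}$$

Its divergence at the ends produces only a $k$-independent phase. We understand the evolution in the frame rotating with $u$, where the Hamiltonian is bounded. Finite amplitudes are treated in Sec. IV C.

The pulse (13) is the constant-coupling member of the Allen-Eberly-Hioe class [19,20], and we recall its solution. Put $\xi=\pi t/T$, $\alpha=ET/\pi$ and $\beta=\delta T/\pi$. Write $f=(\cos\xi)^{i\beta}F_1$ and $Eg=(\cos\xi)^{-i\beta}F_2$. Equation (7) becomes

$$i\partial_\xi F_1=\alpha(\cos\xi)^{-2i\beta}F_2,\qquad i\partial_\xi F_2=\alpha(\cos\xi)^{2i\beta}F_1 .$$

Eliminating $F_2$ and setting $\zeta=(1+\sin\xi)/2$, we obtain

$$\zeta(1-\zeta)F_1''+\left[\tfrac12+i\beta-(1+2i\beta)\zeta\right]F_1'+\alpha^2F_1=0 .$$

The solution with $F_1=1$ and $F_2=0$ at $\zeta=0$ is ${}_2F_1(i\beta+\gamma,\,i\beta-\gamma;\,\tfrac12+i\beta;\,\zeta)$, where $\gamma=\sqrt{\alpha^2-\beta^2}$. Gauss's formula gives its value at $\zeta=1$:

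$$\frac{|\Gamma(\frac12+i\beta)|^2}{\Gamma(\frac12+\gamma)\Gamma(\frac12-\gamma)}=\frac{\cos\pi\gamma}{\cosh\pi\beta}.$$

Consequently,

$$1-P(E)=\frac{\cos^2\!\big(T\sqrt{E^2-\delta^2}\big)}{\cosh^2(\delta T)} .\tag{14}$$

### A. Detection of the Weyl points

The fraction of atoms left in $|+\rangle$ is $1-P(E)$, and it can be recorded by spin-resolved time-of-flight imaging. By Eq. (14), it equals one exactly at the Weyl points. It decreases monotonically up to $E=\delta$, and it is at most $\mathrm{sech}^2(\delta T)$ everywhere else.

With $T$ given by Eq. (1), a single pulse therefore produces two spots on a background of at most $\varepsilon$. For small $\delta$, their half-widths are $\delta/2t_s$ along $k_x$ and $\delta/v_z$ along $k_z$. At fixed contrast both shrink as $1/T$.

For comparison, a Bloch cycle of period $T$ along $x$ has the Landau-Zener probability $\exp(-\mu^2T/4t_s)$ at $\theta=0$ [3,4]. The same estimate holds at $k=0$ for a uniform cycle of $\theta$. It requires $T\simeq4t_s\ln(1/\varepsilon)/\delta^2$. For $t_s=t_0$, $\delta=0.05\,t_0$ and $\varepsilon=0.01$, this formula gives about $7400/t_0$, whereas Eq. (1) gives $60/t_0$. Gap-adapted schedules [27] are known to remove one power of $1/\delta$ in two-level problems. Section V shows that no schedule improves on Eq. (1) as $\delta\to0$.

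### B. Detection of the $k_z$-dependent Chern number

Combining Eqs. (5), (11) and (14), we obtain

$$|Q(k_z)-C(k_z)|\le\mathrm{sech}^2(\delta T)\qquad\text{whenever }\Delta(k_z)\ge\delta .\tag{15}$$

The pulse depends only on $\delta$ and $T$, and it serves all these slices at once. The profile $Q(k_z)$ can be measured by hybrid time-of-flight imaging [6]. The direction of its step at each node gives the chirality.

By Eq. (6), $Q$ is also the mean displacement of one atom that starts in a single column of the lattice. An incoherent partial filling therefore gives the same displacement per atom. When there are two pairs of nodes, a second run with $\Gamma_z$ at its $\theta=\pi$ value measures the second term of Eq. (5).

A final on-site $\pi$ rotation closes the cycle without moving the atoms. To describe a general closed cycle, let $U(k)$ be its evolution operator and $\Pi(k)$ the projector on the initially occupied states. We define

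$$p(k)=\|(1-\Pi)U\Pi\|^2,\qquad\nu=\frac{i}{2\pi}\oint d\ln\det(\Pi U\Pi),\tag{16}$$

where the determinant is taken on the range of $\Pi$. Here $p$ is the largest excitation probability at momentum $k$. The integer $\nu$ is defined whenever $p<1$ for all $k$. For $p=0$ it is the usual Floquet winding that counts the pumped particles [28].

For our cycle, $p=1-P(E)$ and the determinant is proportional to $D\,g(E^2)$. On a slice with $\Delta\ge\delta$, the factor $g(E^2)$ never vanishes. It depends on $k$ only through a real variable, so it does not wind. Hence

$$p\le\mathrm{sech}^2(\delta T),\qquad\nu=C\qquad\text{whenever }\Delta\ge\delta .\tag{17}$$

### C. Finite Raman amplitude

Let us omit a time $\tau$ at each end of the sweep. In the rotating frame, each omitted propagator differs from the identity by at most $E\tau$ in norm. With $E_m$ the largest value of $E$ in the zone,

$$\sqrt{1-P(E)}\le\mathrm{sech}(\delta T)+2E_m\tau\qquad(\delta\le E\le E_m).\tag{18}$$

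Equation (10) remains exact, and $|u|\le\delta T/\pi\tau$. If this amplitude is available, the hopping never has to be changed.

If the Raman coupling is limited to a smaller value $\Lambda$, one can lower the other terms instead. Multiply the whole Hamiltonian by $\lambda=\min(1,\Lambda/|u|)$ and stretch time by $1/\lambda$. The evolution is unchanged, and its duration is

$$T'\le T+\frac1\Lambda\int|u|\,dt\le T\left[1+\frac{2\delta}{\pi\Lambda}\ln\frac{T}{2\tau}\right].\tag{19}$$

The closing rotation, applied with the hopping frozen, adds $\pi/2\Lambda$.

Now take $\tau=\delta/E_m^2$ and let $\delta\to0$ at fixed $\delta T$. The extra term in Eq. (18) vanishes and $T'/T\to1$. Thus Eq. (1) is attained asymptotically for any fixed $\Lambda>0$.

## V. SPEED LIMIT

We now show that the sweep is optimal. Consider any protocol of the form

$$H(k,t;\mu)=\mu\,G(k,t)+K(k,t),\qquad\|G\|\le1,\qquad0\le t\le T .\tag{20}$$

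Here $G$ and $K$ are bounded Hermitian matrices of any finite size, continuous in $k$ and measurable in $t$. A final on-site rotation is allowed at no cost.

The initial projector $\Pi(k,\mu)$ is continuous in both arguments. We require it to extend analytically to $|\mu|\le w$, with norm at most a fixed constant $c\ge1$. This covers polarized states. For a suitable $c$ it also covers the lower band at $\theta=\pi$, since there $\mathrm{Re}\,(\vec d\cdot\vec d)\ge8t_0^2$ throughout the disk.

The class (20) contains every schedule $\theta(t)$ and the protocols of Sec. IV. It allows auxiliary levels, arbitrary on-site pulses and engineered hopping of any range along $x$. It assumes only that the slices are distinguished through the given hopping along $z$, which may be weakened or reversed. Controls that depend on $k_z$ obey the same bounds if they are to work without prior knowledge of $m_z$, because one may then vary $m_z$ at fixed $k_z$.

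We prove three statements, for $0<\varepsilon<1$.

**(i) Exact bound.** Let $\delta\le w$ and let $\Pi$ be independent of $\mu$. Suppose that $p\le\varepsilon$ for all real $k$ and $\mu$ with $E(k,\mu)\ge\delta$, and that $\nu$ differs at $\mu=\pm\delta$. Then

$$\varepsilon\ge\mathrm{sech}^2(\delta T).\tag{21}$$

The tangent sweep attains equality for every $\delta$ and $T$.

**(ii) Shortest pump.** Let $T_{\min}$ be the infimum of the durations for which $p\le\varepsilon$ and $\nu=C$ on all slices of the Brillouin zone with $\Delta\ge\delta$. Then

$$\lim_{\delta\to0}\delta\,T_{\min}=\operatorname{arccosh}(\varepsilon^{-1/2}).\tag{22}$$

**(iii) Pumped charge alone.** Let $T_Q$ be defined in the same way, but require only $|Q-C|\le\varepsilon$. Here we fix the rank $N_0$ of $\Pi$. We also assume $\|\partial_kH\|\le v$ on $|\mu|\le w$, for a fixed $v\ge2\max(t_0,t_s)$. Then, as $\varepsilon\to0$,

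$$\tfrac12\ln\tfrac1\varepsilon-\tfrac12\ln\ln\tfrac1\varepsilon-O(1)\le\liminf_{\delta\to0}\delta T_Q\le\limsup_{\delta\to0}\delta T_Q\le\tfrac12\ln\tfrac4\varepsilon .\tag{23}$$

Section IV gives the attainability in all three statements. For the lower bounds, we continue $\mu$ to a complex value $z$. The anti-Hermitian part of $H$ has norm at most $|\mathrm{Im}\,z|$, so the propagator is entire in $z$ and satisfies

$$\|U(t;z)\|,\ \|U(t;z)^{-1}\|\le e^{t|\mathrm{Im}z|}.\tag{24}$$

### A. An interpolation inequality

Let $0<a\le w/6$ and $L\ge8/w$, and let $h$ be analytic on $|z|\le w$. Suppose that

- $|h(z)|\le Ae^{L|\mathrm{Im}z|}$ for $w/3\le|z|\le w$;
- $|h(x)|\le\eta$ for real $x$ with $a\le|x|\le w$.

We claim that

$$|h(x_0)|\le\left(\eta+\frac{14Aa}{w}\right)\cosh(La)\qquad(-a<x_0<a).\tag{25}$$

If the hypotheses hold for arbitrarily large $w$ with the same $A$, the second term disappears. That limit is the classical inequality [22]. We need the finite window because the band along $z$ has finite width.

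To prove the claim, put $r=\sqrt{z^2-a^2}$ and $S(z)=r\sin(Lr)$. The function $S$ is entire. Its zeros are simple and lie at $x_j=\pm\sqrt{a^2+n^2\pi^2/L^2}$, with $n\ge0$. At these points $S'(x_j)=(-1)^nLx_j$ for $n\ge1$, and $S'(x_j)=2Lx_j$ for $n=0$.

Take $R=(m+\frac12)\pi/L\ge3a$ with $m$ an integer. The curve $|r|=R$ is a single oval, on which $R^2-a^2\le|z|^2\le R^2+a^2$. It encloses $x_0$ and the zeros with $n\le m$. The residue theorem gives

$$h(x_0)=\sum_{n\le m}\omega_jh(x_j)+\frac{S(x_0)}{2\pi i}\oint\frac{h(z)\,dz}{(z-x_0)S(z)},\qquad\omega_j=\frac{-S(x_0)}{(x_j-x_0)S'(x_j)},\tag{26}$$

where the sum includes both signs of $x_j$. With $\rho=\sqrt{a^2-x_0^2}$, one has $S(x_0)=-\rho\sinh L\rho<0$. Since $x_j(x_j-x_0)>0$, the weight $\omega_j$ has the sign $(-1)^n$.

We next bound the integral. On the oval,

$$|\sin Lr|\ge\tfrac14e^{L|\mathrm{Im}\,r|},\qquad|\mathrm{Im}\,r|\ge|\mathrm{Im}\,z| .$$

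For the first inequality, write $Lr=q_1+iq_2$, so that $|\sin Lr|^2=\sin^2q_1+\sinh^2q_2$. If $|q_2|\ge\frac12$, the second term suffices. Otherwise $|q_1|$ is within $\frac12$ of $(m+\frac12)\pi$, and the first term suffices. The second inequality follows from

$$2(\mathrm{Im}\,r)^2=|z^2-a^2|+a^2-\mathrm{Re}\,z^2\ge|z^2|-\mathrm{Re}\,z^2=2(\mathrm{Im}\,z)^2 .$$

Wherever the growth hypothesis holds on the oval, we therefore have $|h/S|\le4A/R$. Because $z\,dz=r\,dr$, the oval has length at most $2\pi R^2/\sqrt{R^2-a^2}$. Also $|z-x_0|\ge\sqrt{R^2-a^2}-a$. For $R\ge3a$, these estimates bound the last term of Eq. (26) by $7Aa\sinh(La)/R$.

Now apply Eq. (26) to the entire function $\cos Lr$, which equals $(-1)^n$ at $x_j$. Since $|\cos Lr|\le e^{L|\mathrm{Im}\,r|}$, the remainder vanishes as $R\to\infty$. This yields

$$\sum_j|\omega_j|=\cosh L\rho\le\cosh La .$$

Finally, the interval $[w/2,\sqrt{w^2-a^2}\,]$ is longer than $\pi/L$, so it contains an admissible $R$. The corresponding oval lies in $w/3\le|z|\le w$. Applying Eq. (26) to $h$ with this $R$ proves Eq. (25).

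### B. Bound on the excitation probability

Suppose that $\nu$ differs at $\mu=\pm\delta$. A winding number cannot change under a deformation without zeros. Hence $\det(\Pi U\Pi)$ vanishes at some point $(k_*,\mu_*)$ with $|\mu_*|<\delta$.

At that point there is a unit vector $\psi$ in the range of $\Pi$ such that $\chi=U\psi$ is orthogonal to this range. In other words, topology forces one mode to be excited with certainty. Keeping $k_*$, $\psi$ and $\chi$ fixed, define

$$h(z)=\langle\chi|\,[1-\Pi(k_*,z)]\,U(k_*;z)\,\Pi(k_*,z)\,|\psi\rangle .\tag{27}$$

Then $h(\mu_*)=1$, and $|h(\mu)|^2\le p(k_*,\mu)$ for real $\mu$.

For statement (i), $h$ is entire, and Eq. (24) gives $|h(z)|\le e^{T|\mathrm{Im}z|}$. By Eq. (4), $E(k_*,\mu)\ge|\mu-\mu_0|$, where $\mu_0=-2t_0(1-\cos k_*)$. Thus $|h|\le\sqrt\varepsilon$ for real $\mu$ with $|\mu-\mu_0|\ge\delta$, and $\mu_*$ must lie in the remaining interval. Applying Eq. (25) to $h(z+\mu_0)$ with $w\to\infty$ gives $1\le\sqrt\varepsilon\cosh(\delta T)$. This is Eq. (21).

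For statement (ii), the slices with $\delta\le|\mu|\le w$ occur in the zone and have $\Delta=|\mu|$. Hence $|h|\le\sqrt\varepsilon$ on them. In the disk, $|h(z)|\le c(1+c)e^{T|\mathrm{Im}z|}$. For $\delta\le w/6$, Eq. (25) gives the explicit bound

$$1\le\left[\sqrt\varepsilon+14c(1+c)\frac\delta w\right]\cosh\!\left[\delta\max(T,8/w)\right].\tag{28}$$

Letting $\delta\to0$ proves the lower bound in Eq. (22).

The image of Sec. IV A is optimal for the same reason. Suppose that, for a fixed projector $\Pi'$, the signal $\|\Pi'U\Pi\|^2$ at $k=0$ equals one at the node and is at most $\varepsilon$ for $\delta\le|\mu|\le w$. Replace $1-\Pi$ by $\Pi'$ in Eq. (27), and take $\psi$ and $\chi$ to attain the norm at the node. Equation (28) follows again.

### C. Bound on the pumped charge

The pumped charge has the analytic continuation

$$Q(z)=\oint\frac{dk}{2\pi}\int_0^Tdt\ \mathrm{tr}\left[\Pi\,U^{-1}(\partial_kH)\,U\right].$$

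By Eq. (24), it satisfies $|Q(z)|\le N_0cvT\,e^{2T|\mathrm{Im}z|}$ for $|z|\le w$. We thus have to approximate a step by a function of limited exponential growth, a problem solved for the whole real line in Ref. [29]. Equation (25) handles our finite window.

Let $\varepsilon<1/2$ and $\kappa=\liminf_{\delta\to0}\delta T_Q$. Section IV shows that $\kappa\le\frac12\ln(4/\varepsilon)$. Take a sequence of admissible protocols with $\delta\to0$ and $\delta T\to\kappa$, and put $n=\lfloor\kappa\rfloor+1$.

The charge rises by at least $1-2\varepsilon$ between $\mu=-\delta$ and $\mu=\delta$. Dividing this interval into $n$ equal parts, we find a midpoint $x_0$ with

$$|Q(x_0+\delta/n)-Q(x_0-\delta/n)|\ge(1-2\varepsilon)/n .$$

Set $a=\delta(1+1/n)$ and

$$h(z)=\left[Q(z+\delta/n)-Q(z-\delta/n)\right]\frac{\sin[(z-x_0)/a]}{(z-x_0)/a}.\tag{29}$$

We apply Eq. (25) on the disk of radius $w'=w/2$, for small $\delta$.

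For real $a\le|x|\le w'$, both arguments of $Q$ lie on the same plateau of $C$. Hence $|h(x)|\le2\varepsilon$.

For $|z|\ge w'/3$, the last factor in Eq. (29) is at most $(6a/w')e^{|\mathrm{Im}z|/a}$. We may therefore take $L=2T+1/a$ and $A=12N_0cvTa/w'$. This $A$ stays bounded as $\delta\to0$, so

$$\frac{1-2\varepsilon}{n}\le\left[2\varepsilon+O(\delta)\right]\cosh(2Ta+1).$$

In the limit, $2Ta\to2\kappa(1+1/n)\le2\kappa+2$. It follows that

$$(\kappa+1)\,e^{2\kappa+3}\ge\frac{1-2\varepsilon}{2\varepsilon}.\tag{30}$$

Taking logarithms and using $\kappa\le\frac12\ln(4/\varepsilon)$ in the prefactor proves Eq. (23).

## VI. CONCLUSIONS

We have determined how fast a pump can resolve a Weyl point in a 2D optical lattice with an artificial dimension. The pumped charge is given at any speed by Eq. (10). One tangent sweep of the on-site Raman field measures the Chern number with exponentially small error and images the nodes, starting from a spin-polarized gas. For long pulses its momentum resolution is $\operatorname{arccosh}(\varepsilon^{-1/2})/(v_zT)$, and no protocol of the form (20) does better at the same excitation probability.

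The results concern noninteracting atoms without a trap. The exact pumping formula uses the chiral symmetry of the planes that contain the nodes, although the lower bounds do not. The speed limit applies to quantization within one coherent cycle, and not to estimates of the node position obtained by fitting many runs. For the pumped charge alone, the two bounds in Eq. (23) still differ by a term of order $\ln\ln(1/\varepsilon)$.
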